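\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\del}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\ph}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\w}{\wedge}
\newcommand{\calF}{{\cal F}}
\newcommand{\calG}{{\cal G}}
\newcommand{\calH}{{\cal H}}
\newcommand{\calI}{{\cal I}}
\newcommand{\calK}{{\cal K}}
\newcommand{\calO}{{\cal O}}
\newcommand{\calV}{{\cal V}}
\newcommand{\head}[1]{\medskip\noindent\underline{\bf #1}}
\newcommand{\step}[1]{\medskip\noindent\underline{\it #1}}
\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\proofOf}[1]{\medskip\noindent{\bf Proof of #1:\ }}
\newcommand{\qed}{\hfill\rule{.5\baselineskip}{.55\baselineskip}\medskip}

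\title{Overflow control of networks with arbitrary service times:\\
reduction to a single job}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study preemptive scheduling of a multiclass queueing network, with the aim of
postponing the overflow of large buffers. The route and the service times of a
job have an arbitrary joint law, heavy tails included. The scheduler's knowledge
of a job may range from its age to its exact size. We determine (i) the optimal
exponent of the risk-sensitive escape time cost, and (ii) for subcritical
networks, the optimal exponent of the mean time to overflow and of the long run
frequency of overflow. Index policies that attain these exponents to any
accuracy are constructed. Although the state of the network is infinite
dimensional, the exponents are given by a formula that involves only one price
per buffer, one price per station, and an optimal stopping problem for a single
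job. It follows that for queues in tandem the exponent is always determined by
one bottleneck station, whatever the service time distributions. We also obtain
the decay rate of the stationary queue length in the M/G/1 queue under SRPT, for
every job size distribution with load below one.
\end{abstract}

\section{Introduction}

Atar, Dupuis and Shwartz \cite{ads1} formulated the prevention of buffer
overflow as an escape time problem. A scheduler decides whom to serve, $\s$ is
the first time the vector of queue lengths leaves a given domain, and the cost
is $Ee^{-c\s}$. For Markovian networks they proved that, as the domain is
dilated, the normalized logarithm of the optimal cost converges to the solution
of a Hamilton--Jacobi equation with a nonconvex Hamiltonian. In \cite{ads2} they
solved this equation for queues in tandem, and used the solution to locate the
bottleneck stations. Asymptotic optimality of the resulting policy was left
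open. The present paper solves the control problem for multiclass networks with
arbitrary routes and arbitrary service time distributions.

There are two reasons to go beyond exponential service. An overflow exponent
depends on entire distributions and not only on their means, and job sizes in
computer systems are often heavy-tailed. Moreover, the control problem itself
changes. Once the jobs in a buffer are not alike, the scheduler must decide which
of them to serve, and when to set aside a job that has turned out to be long.
These decisions matter at the exponential scale. A long job that is served
without interruption can fill a buffer, whereas a long job that is set aside
occupies one place. The state is now the list of all partially served jobs, and
the finite dimensional equation of \cite{ads1} is not available.

We show that the answer is nevertheless finite dimensional. Assign a price
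$\theta_i$ to a place in buffer $i$ and a price $g_k$ to a unit of time at
station $k$. Consider one job, alone in the network. It may be served for as
long as one wishes, at the prices $g$, and then abandoned, at the price of the
buffer it occupies. Let $e^{\psi}$ be the least expected exponential of the
total payment. For an initially empty network with Poisson arrivals of rate
$\la$ and $N_k$ servers at station $k$, the optimal exponent is
\[
\inf\Big\{h(\theta):\ \la\big(e^{\psi(\theta,g)}-1\big)\ge c+\sum_kN_kg_k\Big\},
\]
where $h$ is the support function of the domain. Theorem~\ref{th:1} gives the
formula for renewal arrivals and general initial queue lengths, with no
assumption on the law of a job. Theorem~\ref{th:2} shows that the same formula,
with $c=0$ and strict inequality, governs the mean time to overflow and the
frequency of overflow. Its only hypothesis on the jobs is that each station has
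load below one. In both cases we construct policies that attain the exponent to
any accuracy.

For queues in tandem the formula splits into one problem per station. Thus the
bottleneck principle of \cite{ads2} holds for all service time distributions,
although the value of upstream buffer space depends strongly on the tails. For a
single queue the formula gives the decay rate of the queue length under shortest
remaining processing time (SRPT) and, for log-convex densities, under least
attained service (LAS).

Earlier work on optimal scheduling at this scale concerns models in which the
scheduler chooses a class, or a vector of service rates. This includes the
results on delay tails in \cite{storam,sto}, the drift minimizing policies of
Venkataramanan and Lin \cite{venlin}, and the partially observed channels of
\cite{gcs}. Under a risk-sensitive terminal cost with large weights, a priority
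rule is asymptotically optimal for a single station with exponential \cite{ags}
or renewal \cite{atamen} service. Scheduling of individual jobs is well
understood for the mean of the M/G/1 queue, where the Gittins policy is optimal
\cite{sculhb}, and a Gittins policy for the tail of its sojourn time is given in
\cite{hys}. For the queue length, Nuyens \cite{nuy} proved a geometric upper
bound under LAS, and product form networks \cite{kel} have geometric tails for
all service time distributions. These results do not identify the best rate.
For SRPT, the stationary state is described in \cite{scha} and the decay rate of
the sojourn time is found in \cite{nuyzwa}. The queue length decay rates
obtained here appear to be new.

Several ideas in the proof come from elsewhere. The single job problem is a
multiplicative version of Whittle's retirement problem \cite{whi} (see
\cite{dpr} for bandits with exponential utility). Policies are treated as
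multiparameter time changes, as in \cite{man}, and the converse bound uses the
multiplicative dual of optimal stopping \cite{jam}. The reduction of a convex
domain to its supporting half-spaces is the idea behind Blackwell's
approachability theorem \cite{bla} and Hopf's formula \cite{hop}.

Section 2 defines the model and states the two theorems. Section 3 interprets
them and derives the consequences just described. The theorems are proved in
Section 4.

Notation: $|\cdot|$ is the maximum norm, and $|\cdot|_1$, $|\cdot|_2$ are the
$\ell^1$ and $\ell^2$ norms. Inequalities between vectors are componentwise,
${\bf 1}$ is a vector of ones, and $\inf\emptyset=\infty$.

\section{Model and preliminaries}

\head{Jobs and arrivals.}
There are $J$ buffers and $K$ stations. Buffer $i$ is attended by station
$k(i)$. Station $k$ has $N_k\ge1$ servers of unit speed. Put
$N=(N_1,\ldots,N_K)$ and $\bar N=\sum_kN_k$.

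A job is described in terms of the amount $s$ of service it has received. On a
measurable space with a filtration $(\calG_s)_{s\ge0}$, let $C$ be an adapted
process with values in $\{0,\ldots,J\}$. Its paths are right continuous, have
finitely many jumps on bounded intervals, and are absorbed at $0$. After $s$
units of service the job is in buffer $C(s)$, or has left if $C(s)=0$, and
$\calG_s$ is what the scheduler then knows about it. If $\calG_s$ is generated
by the path of $C$ up to $s$, only ages and past routes are known. If $\calG_0$
contains the whole path, sizes and routes are known in advance. Noisy size
estimates lie in between. With $k(0)=0$, define the vector $S(s)\in\R_+^K$ and
the service requirements by
\[
S_k(s)=\int_0^s1_{\{k(C(r))=k\}}\,dr,\qquad W_k=S_k(\infty),\qquad
W=\sum_{k=1}^KW_k .
\]
Arriving jobs have a law $P_0$ under which $C(0)\ne0$. Jobs that are in buffer
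$i$ at time zero have a law $P_i$ under which $C(0)=i$.

Job $m\ge1$ arrives at time $t_m=\xi_1+\cdots+\xi_m$, and $A(t)$ counts the
arrivals in $[0,t]$. The $\xi_m$ are i.i.d., positive and nonconstant, with mean
$1/\la<\infty$. The initial jobs are numbered $j\le0$. All jobs and interarrival
times are independent, and a superscript $j$ refers to job $j$. Since $C(0)$ may
be random, the model includes any finite number of independent Poisson streams.
For $\eta\ge0$ define $a(\eta)$ by
\[
Ee^{-a(\eta)\xi_1}=e^{-\eta}.
\]
The function $a$ is increasing and strictly convex, with $a(0)=0$ and
$a'(0)=\la$. For Poisson arrivals $a(\eta)=\la(e^\eta-1)$. By Chernoff's bound,
\begin{equation}\label{chern}
P(A(t)\ge m)=P(t_m\le t)\le e^{a(\eta)t-\eta m},
\end{equation}
so $A(t)$ has all exponential moments.

\head{The control problem.}
Service is preemptive-resume, and idling is allowed. Let $\zeta$ be a random
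element, independent of the jobs and arrivals, which the scheduler may use for
randomization. For $m\ge0$ and $s=(s_j)_{j\le m}$, let $\calF(m,s)$ be generated
by $\zeta$, by $\xi_1,\ldots,\xi_{m+1}$, and by $\calG^j_{s_j}$, $j\le m$.

\begin{definition}\label{def}
A policy is a family of processes $T_j(t)$, the service given to job $j$ by time
$t$, with the following properties.
\begin{enumerate}
\item[(i)] $T_j$ is nondecreasing, $1$-Lipschitz, and zero until job $j$
arrives. For each $k$, the function $t\mapsto\sum_jS_k^j(T_j(t))$ is
$N_k$-Lipschitz.
\item[(ii)] The event $B(t,m,s)=\{A(t)=m,\ T_j(t)<s_j\mbox{ for all }j\le m\}$
belongs to $\calF(m,s)$, and on this event the variables $T_j(r)$, $r\le t$, are
$\calF(m,s)$-measurable.
\item[(iii)] Almost surely, at no instant do more than $\bar N$ jobs move from
one buffer to another.
\end{enumerate}
\end{definition}
Condition (ii) says that the scheduler learns about a job only by serving it.
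Condition (iii) concerns ties. It holds if each server works on one job at a
time and switches finitely often in finite time, and it is void if each job
visits only one buffer. The queue lengths
$X_i(t)=\#\{j\le A(t):C^j(T_j(t))=i\}$ form a right continuous step process.

\head{The domain and the criteria.}
Let $G\subset\R_+^J$ be compact and convex, with nonempty interior, and such
that $0\le y\le x\in G$ implies $y\in G$. Separate buffers correspond to a
rectangle, and shared memory to a simplex. Put $G^o=\bigcup_{0<r<1}rG$ and
$h(\theta)=\max_{x\in G}\theta\cdot x$. The time of overflow is
\[
\s_n=\inf\{t:X(t)\notin nG\}.
\]
For $c>0$ and $X(0)=nx$, the risk-sensitive value is
\[
V^n(x)=-n^{-1}\log\inf Ee^{-c\s_n},
\]
where the infimum is over all policies. We also consider $E\s_n$, and the number
$O_n(t)$ of integers $r\in[0,t)$ such that $X$ is outside $nG$ at some time in
$[r,r+1)$.

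\head{The single job problem and the main results.}
For $\theta\in\R_+^J$ and $g\in\R_+^K$, with $\theta_0=g_0=0$, let
\begin{equation}\label{psi}
Y(s)=\exp\{g\cdot S(s)+\theta_{C(s)}\},\qquad
\psi_\ell(\theta,g)=\log\inf_\tau E_\ell Y(\tau),\quad \ell=0,\ldots,J,
\end{equation}
where $\tau$ ranges over bounded $(\calG_s)$-stopping times. Set
\[
\La(\theta,g)=a(\psi_0(\theta,g))-N\cdot g .
\]
Each $\psi_\ell$ is upper semicontinuous, being an infimum of continuous
functions. Taking $\tau=0$, and using Jensen's inequality, one finds
\begin{equation}\label{elem}
0\le\psi_\ell\le|\theta|,\qquad \psi_i\le\theta_i\ \ (i\ge1),\qquad
\psi_\ell(\kappa\theta,\kappa g)\ge\kappa\psi_\ell(\theta,g)\ \ (\kappa\ge1).
\end{equation}

\begin{theorem}\label{th:1}
Let $c>0$, and let $x_n\to x\in G^o$, where $nx_n$ has nonnegative integer
components. Then
\begin{equation}\label{V}
\lim_{n\to\infty}V^n(x_n)=V(x):=\inf\Big\{h(\theta)-\sum_{i=1}^Jx_i\psi_i(\theta,g):\
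\La(\theta,g)\ge c\Big\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:2}
Assume that $\rho:=\max_k\la E_0W_k/N_k<1$ and $X(0)=0$. Then
\[
\gamma:=\inf\{h(\theta):\La(\theta,g)>0\}
\]
belongs to $(0,\infty]$, and the following hold.
\begin{enumerate}
\item[(a)] For every $\gamma'<\gamma$ there are a policy and a constant $C'$,
neither depending on $n$, such that $EO_n(t)\le C'te^{-\gamma'n}$ for all
positive integers $n$ and $t$.
\item[(b)] For every $\gamma'>\gamma$ and all large $n$, every policy satisfies
$E\s_n\le e^{\gamma'n}$ and $\liminf_{t\to\infty}O_n(t)/t\ge e^{-\gamma'n}$
a.s.
\end{enumerate}
In particular $n^{-1}\log\sup E\s_n\to\gamma$, the supremum being over all
policies.
\end{theorem}

\section{Some remarks}

\subsection{Interpretation}

Jobs interact only through the buffer space and the servers that they share. The
prices $\theta$ and $g$ are multipliers for these two constraints, and the
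theorems say that nothing is lost at the exponential scale when the constraints
are replaced by prices. The law of a job, and the information available about
it, enter only through $\psi$. Each pair $(\theta,g)$ with $\La\ge c$ describes
a way to overflow that no policy can prevent. The stations with $g_k>0$ are its
bottlenecks, and the jobs that accumulate are those abandoned in \eqref{psi}.

The policies constructed in Section 4 work as follows. Jobs are sorted into
finitely many states $v$. From the numbers of jobs in these states the scheduler
computes a price $\ph_v$ for each state, by maximizing a concave quadratic over
a convex set. Each station then serves the state with the largest index
\[
\ph_v-\log E\,e^{\ph_{v'}},
\]
where $v'$ is the state after one quantum of service. It idles if no index is
positive. In Theorem~\ref{th:2}, exceptionally long jobs are moved to a
last-come-first-served stack that receives a small share of the time. The number
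of states depends on the required accuracy but not on $n$. Preemption is used in
an essential way, and we make no claim about nonpreemptive scheduling.

\subsection{Queues in tandem}

Let $K=J$, $k(i)=i$ and $G=\prod_i[0,z_i]$. Jobs visit the buffers in increasing
order, starting from buffer $1$ under $P_0$ and from buffer $i$ under $P_i$. The
service times $W_i\in(0,\infty)$ are independent. Each $W_i$ is either announced
on entry to buffer $i$ or not announced at all. In these two cases define,
respectively, for scalars $u,g\ge0$,
\begin{equation}\label{om}
\omega_i(u,g)=\log E\big[e^u\w e^{gW_i}\big],\qquad
\omega_i(u,g)=\log\inf_{s\ge0}E\exp\{g(W_i\w s)+u1_{\{W_i>s\}}\}.
\end{equation}

\begin{corollary}\label{cor:1}
For queues in tandem $V=\min_iV_i$ on $G^o$, where
\[
V_i(x)=\inf\Big\{uz_i-dx_i+d\sum_{j<i}(z_j-x_j):\
0\le d\le\omega_i(u,g),\ a(d)\ge c+N_ig\Big\}.
\]
The same formula gives $\gamma$ if $x=0$ and the last constraint is replaced by
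$a(d)>N_ig$.
\end{corollary}

\proof
By truncation, the infimum in \eqref{psi} is unchanged if all finite stopping
times are allowed. Condition on the entry to the next buffer. With
$\psi_{J+1}=0$, this gives $\psi_0=\psi_1$ and
\[
\psi_i=\theta_i\ \mbox{ if }\theta_i\le\psi_{i+1},\qquad
\psi_i=\psi_{i+1}+\omega_i(\theta_i-\psi_{i+1},g_i)\ \mbox{ otherwise}.
\]
Given $(u,d,g)$ feasible for $V_i$, take $\theta=(d,\ldots,d,u,0,\ldots,0)$ with
$u$ in position $i$. Give station $i$ the price $g$ and the other stations the
price zero. Then $\psi_j=d$ for $j<i$ and $\psi_i\ge d$. Hence $V\le V_i$.

Conversely, let $\La(\theta,g)\ge c$. Put $f_i=\min_{1\le j\le i}\psi_j$,
$f_{J+1}=0$, $d_i=f_i-f_{i+1}$ and $u_i=\theta_i-\psi_i+d_i$. Then
$u_i\ge d_i\ge0$ and $\sum_id_i=\psi_0>0$. Let $I=\{i:d_i>0\}$. For $i\in I$ we
have $f_{i+1}=\psi_{i+1}<\theta_i$, so
$u_i=(\theta_i-\psi_{i+1})-(\psi_i-f_i)$. Since $\omega_i$ is $1$-Lipschitz in
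$u$, the recursion gives $\omega_i(u_i,g_i)\ge d_i$. Let $o_i$ be the objective
of $V_i$ at $(u_i,d_i)$. It is nonnegative, and positive for $i\in I$. Also
\[
o:=\sum_{i\in I}o_i\le\sum_{i=1}^J[(\theta_i-\psi_i+f_i)z_i-f_ix_i]
\le h(\theta)-\sum_{i=1}^Jx_i\psi_i .
\]
With $\kappa_i=o/o_i\ge1$ we have $\sum_{i\in I}\kappa_i^{-1}=1$, and by
convexity of $a$,
\[
\sum_{i\in I}\kappa_i^{-1}[a(\kappa_id_i)-N_i\kappa_ig_i]\ge\La(\theta,g)\ge c.
\]
So one of the brackets is at least $c$. For that $i$, the triple
$\kappa_i(u_i,d_i,g_i)$ is feasible by Jensen's inequality, and $V_i(x)\le o$.
The proof for $\gamma$ is the same.
\qed

Suppose that arrivals are Poisson, $N_i=1$, and $W_i$ is exponential of rate
$\mu_i$ and not announced. Then $d\le\omega_i(u,g)$ means $u\ge d$ and
$g\ge\mu_i(1-e^{-d})$. Hence $V_i(x)=\beta_i\sum_{j\le i}(z_j-x_j)$, where
$\beta_i>0$ solves $\la(e^\beta-1)=c+\mu_i(1-e^{-\beta})$. This is the formula
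of \cite{ads2}, in which a place upstream of the bottleneck is worth as much as
a place in its own buffer.

Heavy tails change this conclusion. If $W_i$ has no exponential moment, then
$\omega_i(u,g)\to\infty$ as $u\to\infty$ for each $g>0$. Every $d>0$ is
therefore feasible with some $u=u(d)$, and
$\gamma\le u(d)z_i+d\sum_{j<i}z_j$. With $z_i$ fixed, $\gamma$ grows sublinearly
in the upstream buffer space.

\subsection{The single queue}

Consider the M/G/1 queue with job size $W$, tail $\bar F(s)=P(W>s)$ and load
$\la EW<1$. Write $X_\infty$ for the stationary number of jobs. We use two known
facts. SRPT minimizes $X(t)$ on every sample path \cite{schr}. If $W$ has a
log-convex density, then LAS minimizes $X(t)$ stochastically among policies that
do not know the sizes (\cite[Theorem 13.D.8]{rig}; see also \cite{nuy}).

\begin{corollary}\label{cor:2}
Under SRPT, $-n^{-1}\log P(X_\infty>n)$ converges to
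\[
\inf\Big\{\theta\ge0:\ \sup_{g>0}\ \la\int_0^{\theta/g}e^{gs}\bar F(s)\,ds>1\Big\}.
\]
Under LAS, if $W$ has a log-convex density, it converges to
\[
\inf\Big\{\theta\ge0:\ \sup_{g>0}\,\inf_{s\ge0}\ \la\Big[\int_0^se^{gr}\bar F(r)\,dr
+\frac{e^\theta-1}{g}\,e^{gs}\bar F(s)\Big]>1\Big\}.
\]
\end{corollary}

\proof
Take $G=[0,1]$. By \eqref{om} and integration by parts, the two expressions
equal $\gamma$ for announced and for unannounced sizes. The time spent above $n$
during $[0,t]$ is at most $O_n(t)$. So Theorem~\ref{th:2}(a) and the facts just
quoted give $P(X_\infty>n)\le C'e^{-\gamma'n}$ for $\gamma'<\gamma$. In the
other direction, an excursion above $n$ of length $y$ meets at most $y+2$ unit
intervals. Since arrivals are Poisson, such excursions begin at rate
$\la P(X_\infty=n)$. Thus Theorem~\ref{th:2}(b) gives
$(1+2\la)P(X_\infty\ge n)\ge e^{-\gamma'n}$ for $\gamma'>\gamma$ and large $n$.
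\qed

For $W\equiv1$ the first expression is the positive root of
$\la(e^\theta-1)=\theta$, the classical M/D/1 rate. For exponential $W$ the
second is $-\log(\la EW)$.

\section{Proof of the main results}

We first prove the bounds that hold for every policy. We then replace the job by
one with finitely many states, define the policy, and estimate its performance.

\begin{lemma}\label{lem:1}
If $g\ne0$ and $\La(\theta,g)\ge0$, then $h(\theta)\ge\gamma$. If $\rho<1$, then
$\gamma>0$.
\end{lemma}

\proof
In the first case $\psi_0>0$. By \eqref{elem} and strict convexity of $a$, we
get $\La(\kappa\theta,\kappa g)>0$ for all $\kappa>1$. Hence
$h(\theta)\ge\gamma$.

Let $\rho<1$ and fix $\eps>0$ with $e^\eps\rho<1$. Since $W<\infty$ a.s.,
$\La(\theta,0)=0$. For $g\ne0$ and $|\theta|\le1$, the choice $\tau=\eps/|g|$
gives
\[
\psi_0\le e^{\psi_0}-1\le e^\eps\rho\la^{-1}N\cdot g+e^{\eps+1}P_0(W>\eps/|g|).
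\]
The last term is $o(|g|)$ because $E_0W<\infty$. As $a'(0)=\la$, we have
$\La\le0$ when $|\theta|\le1$ and $|g|$ is small. But $\La>0$ implies
$|g|<a(|\theta|)$. So $\La>0$ is impossible for small $\theta$.
\qed

\step{Bounds that hold for every policy.}

\begin{proposition}\label{prop}
Let $X(0)\in nG$ and $\La(\theta,g)\ge c>0$. Under every policy,
\[
E[e^{-c\s_n}\mid\zeta]\ge
\exp\Big\{-nh(\theta)+\sum_iX_i(0)\psi_i(\theta,g)-(\bar N+2)|\theta|\Big\}.
\]
\end{proposition}

\proof
Fix $t>0$ and $\del\in(0,1)$. Put $\tau=\s_n\w t$ and
$\bar s=\del(\lfloor t/\del\rfloor+1)$. For a job of law $P_\ell$, define on the
grid $\{0,\del,\ldots,\bar s\}$
\[
\underline Y(\bar s)=Y(\bar s),\qquad
\underline Y(s)=Y(s)\w E_\ell[\underline Y(s+\del)\mid\calG_s].
\]
This is a submartingale with $1\le\underline Y\le Y$. Its initial mean is the
infimum of $E_\ell Y$ over stopping times on the grid, so it is at least
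$e^{\psi_\ell}$. Therefore, with $r$ running over the grid,
\[
L(s)=\frac{\underline Y(0)}{E_\ell\underline Y(0)}
\prod_{r<s}\frac{\underline Y(r+\del)}{E_\ell[\underline Y(r+\del)\mid\calG_r]}
\]
is a martingale of mean one, and $L(s)\le e^{-\psi_\ell}Y(s)$. Set
\[
L(m,s)=\exp\{(m+1)\psi_0-a(\psi_0)t_{m+1}\}\prod_{j\le m}L^j(s_j).
\]
By independence and the definition of $a$,
\begin{equation}\label{mart}
E[L(m',\bar s{\bf 1})\mid\calF(m,s)]=L(m,s),\qquad m\le m'.
\end{equation}

Since $A$ is right continuous and each $T_j$ is continuous,
\begin{equation}\label{union}
\{A(\tau)=m,\ T_j(\tau)<s_j\mbox{ for all }j\le m\}
=\bigcup_{r\ {\rm rational}}\big(\{t_m\le\tau\le r\}\cap B(r,m,s)\big).
\end{equation}
On $B(r,m,s)$ the path of $X$ up to time $r$ is $\calF(m,s)$-measurable. So the
event \eqref{union} is in $\calF(m,s)$. Let
$\hat T_j=\del(\lfloor T_j(\tau)/\del\rfloor+1)$. Taking differences of such
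events shows that $\{A(\tau)=m,\hat T=s\}\in\calF(m,s)$. Sum \eqref{mart} over
these events for $m\le m'$, to obtain
\[
E[L(A(\tau),\hat T)\mid\zeta]\ge E[L(m',\bar s{\bf 1})1_{\{A(\tau)\le m'\}}\mid\zeta]
\ge E[L(m',\bar s{\bf 1})1_{\{t_{m'+1}>t\}}\mid\zeta].
\]
The last expression is the probability that a sum of $m'+1$ i.i.d.\ positive
variables, distributed as $\xi_1$ tilted by $e^{\psi_0-a(\psi_0)\xi_1}$, exceeds
$t$. It tends to $1$ as $m'\to\infty$. Using $t_{A(\tau)+1}>\tau$ and the bound
on $L^j$, we conclude that
\[
1\le E\Big[\exp\Big\{\psi_0-a(\psi_0)\tau-\sum_iX_i(0)\psi_i\Big\}
\prod_{j\le A(\tau)}Y^j(\hat T_j)\ \Big|\ \zeta\Big].
\]
Let $\del\to0$. The paths of $Y^j$ are right continuous, and $A(t)$ has all
exponential moments. By dominated convergence we may replace $\hat T_j$ by
$T_j(\tau)$. Parts (i) and (iii) of Definition~\ref{def} give
\[
\sum_{j\le A(\tau)}\log Y^j(T_j(\tau))\le\tau N\cdot g+\theta\cdot X(\tau)
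\le\tau N\cdot g+nh(\theta)+(\bar N+1)|\theta| .
\]
Now use $\psi_0\le|\theta|$ and $\La\ge c$, and let $t\to\infty$.
\qed

The proposition implies that $\limsup_nV^n(x_n)\le V(x)$.

\proofOf{Theorem~\ref{th:2}(b)}
Choose $(\theta,g)$ with $h(\theta)<\gamma'$ and $c:=\La(\theta,g)>0$. Put
\[
p=e^{-nh(\theta)-(\bar N+2)|\theta|},\qquad u=c^{-1}\log(2/p),\qquad
b=\lceil a(1)(u+1)+\log(4/p)\rceil .
\]
Then $b=O(n)$, and $P(t_b\le u+1)\le p/4$ by \eqref{chern}.

Let $\calH_m$ be generated by $\zeta$, by $\xi_1,\ldots,\xi_m$, and by all the
data of the jobs $j\le m$. Viewed from time $t_m$, the jobs $j>m$ form an
initially empty network. The processes $T_j(t_m+\cdot)$ are a policy for it,
with $\calH_m$ in the role of $\zeta$. Indeed, (i) and (iii) are inherited, and
(ii) follows from \eqref{union} with $t_m+t$ in place of $\tau$. By
Proposition~\ref{prop}, this network overflows by time $u$ with conditional
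probability at least $p-e^{-cu}=p/2$. When it does, $X$ is also outside $nG$.

Let $E_r$ be the event that $X$ is outside $nG$ at some time in
$[t_{rb},t_{(r+1)b}-1)$. We have shown that $P(E_r\mid\calH_{rb})\ge p/4$, and
$E_r\in\calH_{(r+1)b}$ by (ii). Wald's identity gives $E\s_n\le4b/(\la p)$.
Distinct events $E_r$ produce overflows in distinct unit intervals. So the
strong law for bounded martingale differences gives
$\liminf_tO_n(t)/t\ge\la p/(4b)$ a.s.
\qed

\step{Reduction to finitely many job states.}
Fix a horizon $D$ and a quantum $\del<D$, and let $R=\lfloor D/\del\rfloor$. A
job will be served in {\em steps}. A step ends after $\del$ units of service, or
earlier if the job changes buffer. Thus the service received after $r$ steps is
the stopping time $s_r$ given by
\[
s_0=0,\qquad s_{r+1}=(s_r+\del)\w\inf\{s>s_r:C(s)\ne C(s_r)\}.
\]
Let $\chi$ be the minimum of $D$ and $\del$ times the number of jumps of $C$ on
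$[0,D]$. For $r\le R$ and $k\ge1$,
\begin{equation}\label{round}
\begin{split}
S_k(s_r)\le\del\,\#\{r'<r:k(C(s_{r'}))=k\}&\le S_k(s_r)+\chi,\\
\del\,\#\{r'<r:C(s_{r'})\ne0\}&\le W+\chi .
\end{split}
\end{equation}
As $\del\to0$ with $D$ fixed, $\chi\to0$ boundedly and $s_R\to D$.

A {\em labelling} is a sequence of successively finer finite partitions
$\Pi_0,\ldots,\Pi_R$ of the sample space of a job. We require that
$\Pi_r\subset\calG_{s_r}$, that $\Pi_r$ determines $C(s_r)$, and that $\Pi_0$ is
generated by $C(0)$. Given a labelling, put
\[
\hat\psi_\ell(\theta,g)=\min_\nu\log E_\ell
\exp\Big\{\del\sum_{r<\nu}g_{k(C(s_r))}+\theta_{C(s_\nu)}\Big\},
\]
where $\nu\le R$ ranges over the stopping times of $(\Pi_r)$. Write $\psi$ and
$\hat\psi$ for the vectors indexed by $\ell=0,\ldots,J$.

\begin{lemma}\label{lem:2}
Let $\calK\subset\R_+^{J+K}$ be compact. Let $\calO$ be a relatively open subset
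of $\calK\times\R_+^{J+1}$ that contains the graph of $\psi$ over $\calK$, and
such that $(w,y)\in\calO$ and $0\le y'\le y$ imply $(w,y')\in\calO$. Then for
every large $D$, and for all $\del$ small enough depending on $D$, there is a
labelling for which $\calO$ contains the graph of $\hat\psi$ over $\calK$.
\end{lemma}

\proof
Given $w^0\in\calK$, choose bounded stopping times $\tau_\ell$ such that the
function $y(w)=(\log E_\ell Y(\tau_\ell))_\ell$ of $w=(\theta,g)$ satisfies
$(w^0,y(w^0))\in\calO$. Since $y$ is continuous, there is $\eps>0$ with
$(w,y(w)+\eps{\bf 1})\in\calO$ for all $w$ near $w^0$. Finitely many such
neighborhoods cover $\calK$. They involve finitely many stopping times $\tau$,
and we take $D$ larger than a common bound for these.

Let $\Pi_r$ be generated by $C(s_{r'})$, $r'\le r$, and by the events
$\{\tau\le s_{r'}\}$, $1\le r'\le r$, for all these $\tau$. Then
$\nu=R\w\min\{r\ge1:s_r\ge\tau\}$ is a stopping time of $(\Pi_r)$. On each sample
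path, $\tau\le s_\nu\le\tau+\del$ for small $\del$. By \eqref{round} and right
continuity, the exponent in the definition of $\hat\psi_\ell$ converges to
$\log Y(\tau)$ as $\del\to0$, uniformly on $\calK$. It is bounded by
$D|g|+|\theta|$. Hence for small $\del$ we have $\hat\psi\le y+\eps{\bf 1}$ on
each of the neighborhoods.
\qed

Fix a labelling. A {\em node} is a triple consisting of $\ell$, $r\le R$, and an
atom of $\Pi_r$ of positive $P_\ell$-probability on which $C(s_r)\ne0$. In the
proof of Theorem~\ref{th:2} only $\ell=0$ is used. Let $\calV$ be the set of
nodes. Nodes with $r=R$ are called {\em leaves}. Each node belongs to a buffer,
and hence to a station. The node $v_r$ of a job after $r$ steps, with $v_r=0$ if
the job has left, is a Markov chain. Denote its transition probabilities by
$p(v,v')$.

Jobs at leaves get no further steps. Instead, they may be submitted to a
{\em trial}. With probability $q_v$, by an independent coin toss, a trial moves a
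job from the leaf $v$ to a {\em stack}. Accordingly, for a leaf we set
$p(v,0)=q_v$ and $p(v,v)=1-q_v$. The numbers $q_v$ are specified later.

For $\ph\in\R_+^\calV$, with $\ph_0=0$, define the index of the node $v$ by
\[
d_v(\ph)=\del^{-1}\Big[\ph_v-\log\sum_{v'}p(v,v')e^{\ph_{v'}}\Big].
\]
Let $\theta_i(\ph)$ be the maximum of $\ph_v$ over the nodes in buffer $i$. Let
$g_k(\ph)$ be the maximum of $d_v(\ph)\vee0$ over the nodes at station $k$ that
are not leaves, and $g_*(\ph)$ its maximum over the leaves. Empty maxima are
zero. Let $\eta(\ph)=\log E_0e^{\ph_{v_0}}$. By the definition of $g(\ph)$,
\begin{equation}\label{sub}
\exp\Big\{\del\sum_{r'<r}g_{k(C(s_{r'}))}(\ph)+\ph_{v_r}\Big\},\qquad 0\le r\le R,
\end{equation}
is a submartingale under each $P_\ell$. Let $v^i$ be the initial node of a job
of law $P_i$, $i\ge1$. Since $\ph_{v_r}\le\theta_{C(s_r)}(\ph)$, optional
stopping gives
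\begin{equation}\label{comp}
\eta(\ph)\le\hat\psi_0(\theta(\ph),g(\ph)),\qquad
\ph_{v^i}\le\hat\psi_i(\theta(\ph),g(\ph)).
\end{equation}

\step{The policy.}
Fix $x\in G^o$ and $\al>0$. There is a constant $B$, depending only on $G$, $x$
and $\al$, such that $\theta\ge0$ and $h(\theta)-\theta\cdot x\le\al$ imply
$|\theta|\le B$. Let $z\in\R_+^\calV$ equal $x_i$ at $v^i$ and zero elsewhere.
For $x=0$ this means $z=0$. The function $\ph\mapsto h(\theta(\ph))$ is convex,
nondecreasing and positively homogeneous, and $\ph\cdot z\le\theta(\ph)\cdot x$.
Hence
\[
\Phi=\{\ph\in\R_+^\calV:h(\theta(\ph))-\ph\cdot z\le\al\}
\]
is a compact convex subset of $[0,B]^\calV$. For a positive integer $M$ and
$Q>0$, let
\begin{equation}\label{U}
U(y)=\max_{\ph\in\Phi}\Big[\ph\cdot(y-nz-M\bar N{\bf 1})-\frac Q2|\ph|_2^2\Big],
\end{equation}
and let $\ph(y)$ be the unique maximizer. As the conjugate of a strongly convex
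function, $U$ has gradient $\ph(y)$, and this gradient is $Q^{-1}$-Lipschitz.
Therefore
\begin{equation}\label{tay}
U(y+y')\le U(y)+\ph(y)\cdot y'+\big(|y'|_2^2/(2Q)\big)\w\big(B|y'|_1\big).
\end{equation}
For $y\in\R_+^\calV$, let $\bar y_i$ be the sum of $y_v$ over the nodes in buffer
$i$.

\begin{lemma}\label{lem:3}
Let $y\in\R_+^\calV$.
\begin{enumerate}
\item[(a)] If $z=0$ or $U(y)\le n\al$, then $\ph_v(y)>0$ implies $y_v>M\bar N$.
\item[(b)] If $w\in\R_+^J$ and $\bar y+w\notin nG$, then
$U(y)\ge n\al-B|w|_1-C_0$, where $C_0$ does not depend on $n$, $y$ or $w$.
\end{enumerate}
\end{lemma}

\proof
(a) Let $f$ be the function maximized in \eqref{U}, and let $\ph=\ph(y)$.
Suppose that $\ph_v>0$ and $y_v\le M\bar N$. Obtain $\ph'$ from $\ph$ by setting
coordinate $v$ to zero, and put $u=z_v\ph_v$. Then $f(\ph')>U(y)+nu$, and
$\kappa\ph'\in\Phi$ for $\kappa=\al/(\al+u)$. Since $f$ is concave and $f(0)=0$,
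\[
f(\kappa\ph')\ge\kappa f(\ph')>\kappa(U(y)+nu)\ge U(y).
\]
The last inequality holds because $u=0$ or $U(y)\le n\al$. This contradicts
\eqref{U}.

(b) By separation there is $\theta$ with $\theta\cdot(\bar y+w)>nh(\theta)$. As
$G$ is closed downwards, we may replace $\theta$ by its positive part. Normalize
so that $h(\theta)-\theta\cdot x=\al$. Setting $\ph_v=\theta_i$ for the nodes in
buffer $i$ gives a point of $\Phi$ with $\ph\cdot(y-nz)>n\al-B|w|_1$. The other
terms in \eqref{U} are bounded.
\qed

Fix $\eps\in[0,1]$. Time is divided into {\em slots} of length $(1+\eps)\del$,
and these are grouped into {\em periods} of $M$ slots, of length
$\Delta=M(1+\eps)\del$. Let $Z_r$ be the vector of the numbers of jobs at the
nodes at time $r\Delta$. Jobs in the stack are not counted. In period $r$ the
policy computes $\ph=\ph(Z_r)$ and acts as follows.
\begin{itemize}
\item Each station with $g_k(\ph)>0$ chooses a node that attains $g_k(\ph)$. It
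gives one step to each of the $MN_k$ oldest jobs at that node. It serves $N_k$ of
them in each slot, within the first $\del$ time units. Otherwise it idles during
these time units.
\item In the last $\eps\del$ time units of each slot, only the job that was on
top of the stack at the start of the slot is served. It is served at whichever
station it needs.
\item If $g_*(\ph)>0$, a leaf that attains $g_*(\ph)$ is chosen. Its $M$ oldest
jobs get one trial each, one at the end of each slot. A successful job goes on
top of the stack.
\end{itemize}
Since $d_v(\ph)>0$ implies $\ph_v>0$, Lemma~\ref{lem:3}(a) shows that the jobs
required are present whenever $z=0$ or $U(Z_r)\le n\al$. These rules satisfy
Definition~\ref{def}.

Let $\Xi_r$ be the number of jobs in the stack at time $r\Delta$. Consider a job
that is in the network at some time during period $r$. Either it is counted in
$Z_{r+1}$ in the buffer it occupies at that time, or it is one of the at most
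$M(\bar N+1)$ jobs that get a step or a trial in the period, or it is counted in
$\Xi_r$. By Lemma~\ref{lem:3}(b), with $C_1=C_0+BM(\bar N+1)$,
\begin{equation}\label{exit}
X(t)\notin nG\mbox{ for some }t\in[r\Delta,(r+1)\Delta)
\quad\Longrightarrow\quad U(Z_{r+1})+B\Xi_r\ge n\al-C_1 .
\end{equation}

Let $\calI_r$ be the history of arrivals, nodes, trials and the stack up to time
$r\Delta$. The policy uses no information about a job outside the stack other
than its node. So, given $\calI_r$, these jobs are independent, and each has its
original law conditioned on its atom. Define the continuous function
\[
F(\ph)=(1+\eps)a(\eta(\ph))-N\cdot g(\ph)-g_*(\ph).
\]

\begin{lemma}\label{lem:4}
Given $\eps'>0$, one can choose $M$ and $Q$, independently of $n$, so that
whenever $z=0$ or $U(Z_r)\le n\al$,
\[
E[e^{U(Z_{r+1})-U(Z_r)}\mid\calI_r]\le\exp\{M\del(F(\ph(Z_r))+\eps')\}.
\]
\end{lemma}

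\proof
Write $\ph=\ph(Z_r)$ and $Z'=Z_{r+1}-Z_r$, and let $A'$ be the number of arrivals
in $(r\Delta,(r+1)\Delta]$. The jobs that get a step or a trial are distinct, so
\[
E[e^{\ph\cdot Z'}\mid\calI_r]=e^{-M\del(N\cdot g(\ph)+g_*(\ph))}
E[e^{\eta(\ph)A'}\mid\calI_r].
\]
Given $\calI_r$, the variable $A'$ is stochastically smaller than $1+A(\Delta)$.
By \eqref{chern}, for $u>0$ and $\eta\in[0,B]$,
\[
Ee^{\eta(1+A(\Delta))}\le e^{B}(1-e^{-u})^{-1}e^{\Delta a(\eta+u)} .
\]
Taking $u$ small and then $M$ large, we obtain
$E[e^{\ph\cdot Z'}\mid\calI_r]\le\exp\{M\del(F(\ph)+\eps'/2)\}$. Next,
$|Z'|_1\le\Gamma:=2M(\bar N+1)+A'$. So \eqref{tay} gives
\[
e^{U(Z_{r+1})-U(Z_r)}\le e^{\ph\cdot Z'}
+e^{B\Gamma}\big(e^{(\Gamma^2/(2Q))\w(B\Gamma)}-1\big).
\]
The last term increases with $\Gamma$. By stochastic domination and dominated
convergence, its conditional mean tends to zero uniformly as $Q\to\infty$. Since
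$F$ is bounded on $\Phi$, the lemma follows.
\qed

\proofOf{Theorem~\ref{th:1}}
It remains to show that $\liminf_nV^n(x_n)\ge\al$ whenever $0<\al<V(x)$. Take
$\eps=0$ and $q_v=0$. Then $g_*=0$ and the stack stays empty. Apply
Lemma~\ref{lem:2} with $\calK=\{|\theta|\le B,\ N\cdot g\le a(B)\}$ and
\[
\calO=\Big\{(\theta,g,y):\ h(\theta)-\sum_{i\ge1}x_iy_i>\al\ \mbox{ or }\
a(y_0)-N\cdot g<c\Big\}.
\]
This set contains the graph of $\psi$ because $\al<V(x)$.

Let $\ph\in\Phi$. If $N\cdot g(\ph)>a(B)$, then $F(\ph)<0$. Otherwise
$(\theta(\ph),g(\ph))\in\calK$. By \eqref{comp} and the definition of $\Phi$, the
first alternative in $\calO$ fails at $y=\hat\psi$. So the second holds, and
\eqref{comp} gives $F(\ph)<c$. By compactness, $F\le c-\eps'$ on $\Phi$ for some
$\eps'>0$. Choose $M$ and $Q$ by Lemma~\ref{lem:4}.

Use the policy until period $r_n=\inf\{r:U(Z_r)\ge n\al-C_1\}$, and idle from
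then on. The process $\exp\{U(Z_r)-c\Delta r\}$, stopped at $r_n$, is a
supermartingale. By \eqref{exit}, $\s_n\ge(r_n-1)\Delta$. Hence
\[
Ee^{-c\s_n}\le e^{c\Delta}Ee^{-c\Delta r_n}\le\exp\{c\Delta+C_1-n\al+U(Z_0)\}.
\]
Finally, $U(Z_0)\le Bn|x_n-x|_1=o(n)$.
\qed

\proofOf{Theorem~\ref{th:2}(a)}
Choose $\al\in(0,\gamma)$ and $\vartheta\in(0,1)$ with
$(1-\vartheta)\al\ge\gamma'$. Take $x=0$, so that $z=0$ and the policy does not
depend on $n$. Put $q=e^{-B/\vartheta}$. For a leaf $v$ let
\[
m_v=E_0\big[\lceil(W-s_R)/(\eps\del)\rceil\ \big|\ v_R=v\big],\qquad q_v=q/m_v,
\]
where $\eps>0$ is chosen below. Thus $m_v\ge1$ is the mean number of slots that a
job from $v$ needs on top of the stack. Define
\begin{equation}\label{load}
\rho_*=\del\sum_{v\ {\rm leaf}}\frac{P_0(v_R=v)}{q_v}
\le q^{-1}\big(\eps^{-1}E_0(W-s_R)^++\del\big).
\end{equation}

\step{Step 1. Choice of the parameters.}
Fix $\eps_0\in(0,1)$ such that
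\[
\rho':=(1+\eps_0)^2e^{\eps_0}(\rho+\eps_0)<1 .
\]
Next choose $\bar g>0$ so small that $a(y)\le(1+\eps_0)\la y$ for
$y\le\bar N\bar g/\la$, and
\begin{equation}\label{par1}
2e^B\eps_0^{-1}E_0[W;\ W>\eps_0/(2\bar g)]\le\eps_0/(2\la).
\end{equation}
Let $\calK=\{h(\theta)\le\al,\ |g|\ge\bar g,\ N\cdot g\le2a(B)\}$. By
Lemma~\ref{lem:1}, $\La<0$ on this compact set. Since $\La$ is upper
semicontinuous, there is $\eps\in(0,\eps_0]$ with $(1+\eps)a(\psi_0)<N\cdot g$ on
$\calK$.

Let $a_B$ be a Lipschitz constant of $a$ on $[0,B]$. As $\del\to0$, the right
side of \eqref{load} tends to $E_0(W-D)^+/(q\eps)$, and $E_0\chi\to0$. Take $D$
large and then $\del$ small, so that
\begin{equation}\label{par2}
2a_Be^{B+1}\rho_*<1,\qquad (1+2e^B\eps_0^{-1})E_0\chi\le\eps_0/(2\la),
\end{equation}
and so that Lemma~\ref{lem:2} provides a labelling with
$(1+\eps)a(\hat\psi_0)<N\cdot g$ on $\calK$.

\step{Step 2. $F<0$ on $\Phi\setminus\{0\}$.}
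Let $\ph\in\Phi$, and write $g$, $g_*$, $\eta$ for their values at $\ph$. If
$N\cdot g>2a(B)$, then $F(\ph)<0$ because $\eta\le B$. If
$(\theta(\ph),g)\in\calK$, then $F(\ph)<0$ by \eqref{comp} and Step 1. There
remains the case $|g|<\bar g$.

For a leaf $v$ we have
$\del g_*\ge-\log(1-q_v(1-e^{-\ph_v}))\ge q_v(1-e^{-\ph_v})$, and so
\begin{equation}\label{leaf}
e^{\ph_v}-1\le e^B\del g_*/q_v .
\end{equation}
Let $r=R\w\lfloor\eps_0/(\del|g|)\rfloor$, with $r=R$ if $g=0$. Let
$\Gamma=\del\sum_{r'<r}g_{k(C(s_{r'}))}$, so that $\Gamma\le\eps_0$. The
submartingale \eqref{sub} gives
\[
\eta\le e^\eta-1\le E_0[e^\Gamma e^{\ph_{v_r}}]-1
\le e^{\eps_0}\big(E_0\Gamma+E_0[e^{\ph_{v_r}}-1]\big).
\]
By \eqref{round}, $E_0\Gamma\le(\rho/\la+E_0\chi)N\cdot g$. If $r=R$, then
\eqref{leaf} bounds $E_0[e^{\ph_{v_r}}-1]$ by $e^B\rho_*g_*$. If $r<R$, then on
$\{v_r\ne0\}$ we have $W+\chi\ge(r+1)\del>\eps_0/|g|$, again by \eqref{round}.
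In that case Markov's inequality gives
\[
E_0[e^{\ph_{v_r}}-1]\le e^BP_0(v_r\ne0)
\le2e^B\eps_0^{-1}|g|\big(E_0[W;\ W>\eps_0/(2\bar g)]+E_0\chi\big).
\]
In either case, \eqref{par1} and \eqref{par2} yield $\eta\le y_1+y_2$, where
\[
y_1=e^{\eps_0}(\rho+\eps_0)\la^{-1}N\cdot g\le\bar N\bar g/\la,\qquad
y_2=e^{B+1}\rho_*g_* .
\]
As $\eta\le B$, we have $a(\eta)\le a(y_1)+a_By_2$. Therefore
\[
F(\ph)\le(\rho'-1)N\cdot g+(2a_Be^{B+1}\rho_*-1)g_* .
\]
This is negative unless $g=0$ and $g_*=0$. In that event $\ph$ vanishes on the
leaves by \eqref{leaf}, and then on all nodes by backward induction.

\step{Step 3. The jobs at the nodes.}
By Step 2 and compactness, there is $\eps'>0$ such that $F\le-2\eps'$ on
$\{\ph\in\Phi:h(\theta(\ph))=\al\}$. Choose $M$ and $Q$ by Lemma~\ref{lem:4}. If
$h(\theta(\ph(y)))<\al$, then $\ph(y)$ maximizes the concave function in
\eqref{U} over all of $\R_+^\calV$. This means that
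$\ph_v(y)=(y_v-M\bar N)^+/Q$, so $|y|\le M\bar N+QB$. Hence, for some constant
$C_2$,
\[
E[e^{U(Z_{r+1})}\mid\calI_r]\le e^{-M\del\eps'}e^{U(Z_r)}+C_2 .
\]
It follows that $\sup_rEe^{U(Z_r)}<\infty$.

\step{Step 4. The jobs in the stack.}
We assign levels to these jobs. The level of a slot is the level of the job on
top of the stack at its start, or zero if the stack is then empty. A job that
enters the stack at the end of a slot of level $l$ gets level $l+1$. Levels
increase strictly from the bottom of the stack to the top. So the number of jobs
in the stack at the start of a slot is at most the level of that slot.

Each slot has at most one trial. Given the past, a trial at the leaf $v$ succeeds
with probability $q_v$, and the job admitted needs on average $m_v$ slots on top
of the stack. Each slot of level $l$ thus gives rise, in expectation, to at most
$q_vm_v=q$ later slots of level $l+1$. Every slot of level $l+1$ arises in this
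way. By induction, the expected number of slots of level $l$ among the first $t$
slots is at most $q^lt$. Consequently, for every integer $r'\ge1$,
\[
\sum_{r<r'}P(B\Xi_r\ge\vartheta\al n)\le\frac{Mr'}{1-q}\,q^{\vartheta\al n/B}
=\frac{Mr'}{1-q}\,e^{-\al n}.
\]

\step{Step 5. Conclusion.}
By \eqref{exit}, an overflow in period $r$ requires either
$B\Xi_r\ge\vartheta\al n$ or $U(Z_{r+1})\ge(1-\vartheta)\al n-C_1$. Steps 3 and 4
show that the expected number of periods with an overflow, among the first $r'$,
is at most a constant times $r'e^{-(1-\vartheta)\al n}$. A period meets at most
$\Delta+2$ unit intervals. This proves (a).

Finally, $P(\s_n<t)\le EO_n(t)$. Taking $t=\lfloor e^{\gamma'n}/(2C')\rfloor$
gives $E\s_n\ge t/2$. Together with (b), this proves the last assertion of the
theorem.
\qed

\end{document}
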